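\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Height bounds on transverse curves]{An elementary proof of explicit
height bounds on transverse curves in powers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11G50, Secondary 14G40}

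\begin{document}

\begin{abstract}
Let $\Ci$ be a transverse curve in $E^N$, where $E$ is an elliptic curve.
Veneziano and Viada bounded explicitly the height of those algebraic points of
$\Ci$ which lie in a proper algebraic subgroup. We give a short proof of their
theorem, with smaller constants, which treats the cases with and without Complex
Multiplication together. Apart from basic facts on curves and heights, it uses
only Jensen's formula, Gauss's lemma and Minkowski's convex body theorem.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Faltings \cite{Fal}, a curve of genus at least $2$ has finitely
many points over any number field $k$, but his argument gives no bound for their
height. The method of Dem'janenko \cite{Dem} and Manin \cite{Man} gives one when
the number of independent maps from the curve to an elliptic curve $E$ exceeds
the rank of $E(k)$. For computations one wants this bound as a formula in the
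invariants of the curve. Veneziano and Viada \cite{VV} found such a formula, and
the purpose of this article is to prove it in a simpler way.

We begin with the terminology. All varieties and points are defined over $\Qb$.
An irreducible curve in $E^N$ is \emph{transverse} if no translate of a proper
algebraic subgroup contains it.

\begin{D}
A point of $E^N$ has \emph{rank} at most $r$ if it belongs to an algebraic
subgroup of dimension at most $r$.
\end{D}

Viada \cite{Via03} proved that the points of rank at most $N-1$ on a transverse
curve have bounded height, following the analogous result of Bombieri, Masser and
Zannier for tori \cite{BMZ}. Explicit bounds were obtained by Checcoli, Veneziano
and Viada \cite{CVV17,CVV19} for points of rank one when $E$ has no Complex
Multiplication (CM), and by Viada \cite{Via18} for higher rank and in the CM case.
The work closest to ours is \cite{VV}, which improves Viada's bounds and covers
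every $E$ and every rank up to $N-1$.

\medskip

Fix an equation $y^2=x^3+Ax+B$ for $E\subset\P_2$, and view $E^N$ inside
$\P_{3^N-1}$ through the Segre map. The degree $\deg\Ci$ and Philippon's height
$h_2(\Ci)$ refer to this embedding, and $\hat h$ is the associated N\'eron--Tate
height. These are the conventions of \cite{VV}; the definitions are recalled in
Section~\ref{sec:prel}. Points of rank $0$ are torsion, so we assume $N\geq2$
throughout. Let $c$ be any real number such that
\begin{equation}\label{eq:c}
 \abs{h_2(Q)-\hat h(Q)}\leq c\qquad\text{for all }Q\in E.
\end{equation}
If $E$ has no CM we put $\gamma=1$. If $\End(E)$ is the order of conductor $f$ in
an imaginary quadratic field $K$ of discriminant $D_K$, we put
$\gamma=\frac{2}{\pi}f\abs{D_K}^{1/2}$, which is larger than $1$.

\begin{thm}\label{thm:main}
Let $\Ci$ be a transverse curve in $E^N$ and let $P\in\Ci$ have rank at most
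$N-1$. Then
\[
 \max\{\hat h(P),h_2(P)\}\leq
 (4\gamma N)^N(\deg\Ci)^{N-1}\bigl(h_2(\Ci)+(2c+1)\deg\Ci\bigr).
\]
\end{thm}

This contains the main theorem of \cite{VV}. In its statement, $C(E)$ is any bound
for $\abs{h_2-\hat h}$ or for $\abs{h_W-\hat h}$ on $E$, where $h_W$ is the Weil
height, or else the explicit number \eqref{eq:CE} below.

\begin{cor}[{\cite[Theorem 1.2]{VV}}]\label{cor:VV}
For $\Ci$ and $P$ as above,
\begin{align*}
 \hat h(P)&\leq D_1h_2(\Ci)(\deg\Ci)^{N-1}+D_2(\deg\Ci)^N+D_3
   &&\text{if $E$ has CM,}\\
 \hat h(P)&\leq D_4h_2(\Ci)(\deg\Ci)^{N-1}+D_5(\deg\Ci)^N+D_6
   &&\text{otherwise,}
\end{align*}
where
\begin{align*}
 D_1&=2\cdot N!\left(\frac{N(N-1)^33^{N-1}(2N-2)!^2N!}{2^{2N-5}}\right)^{N-1}
       f^N\abs{D_K}^{N^2-\frac32N+1}+1,\\
 D_4&=4\cdot N!\left(\frac{N^2(N-1)^23^NN!(N-1)!^4}{4^{N-3}}\right)^{N-1},\\
 D_2&=(D_1-1)\bigl(N^2C(E)+3^N\log2\bigr),\qquad
 D_5=D_4\bigl(N^2C(E)+3^N\log2\bigr),\\
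 D_3&=D_6=(N+1)C(E)+1.
\end{align*}
\end{cor}

The sharper forms \cite[Theorems 4.2 and 5.3]{VV} follow as well (see
Remark~\ref{rem:sharp}). Without CM our leading constant is $64$ for $N=2$ and
$1728$ for $N=3$, while $D_4$ is $2304$ and about $2\cdot10^{11}$ respectively.
As in \cite{VV}, the bound applies to all of $\Ci(k)$ when $E$ is defined over $k$
and $E(k)$ generates an $\End(E)$-module of rank less than $N$, because the
coordinates of a point of $E(k)^N$ are then linearly dependent.

\medskip

\emph{Sketch of the proof of Theorem \ref{thm:main}.} Write $d=\deg\Ci$. We show
that every non-zero homomorphism $u:E^N\to E$ and every $P\in\Ci$ satisfy
\[
 \hat h(P)\leq 2d\,\hat h(u(P))+2N\norm{u}^2\bigl(h_2(\Ci)+(2c+1)d\bigr).
\]
To see this, let $t$ be one of the coordinate functions on $\Ci$. Its fibres over
roots of unity lie on hyperplanes of small height, so their heights are controlled
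by $h_2(\Ci)$. From $u$ we form a function on $\Ci$ vanishing at $P$, and we take
its norm to $\Qb(t)$. This is a rational function of one variable whose values at
roots of unity have controlled height. Jensen's formula then bounds the height of
its zero $t(P)$. Finally, if $P$ satisfies a linear relation, Minkowski's theorem
gives a short $u$ close to the line spanned by that relation, with
$\hat h(u(P))\leq\hat h(P)/(4d)$. The term $2d\,\hat h(u(P))$ is then absorbed by
the left-hand side.

The plan of replacing a relation by a short approximate one and absorbing the
error comes from Habegger \cite{Hab08} and from \cite{CVV17,CVV19,Via18,VV}; the
use of the convex body theorem for this purpose is in \cite{CVV19,VV}. What
changes here is the way the two steps are carried out. For the first, \cite{VV}
computes the degree of a translate of $\ker u$, bounds its height by Zhang's
inequality and Philippon's formula for its essential minimum, and intersects it
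with $\Ci$ using the Arithmetic B\'ezout Theorem. The norm argument replaces all
of this, except for the classical case of a curve cut by a hyperplane
(cf.\ \cite{BGS,Phi}), which we prove from the definition. For the second step,
\cite{VV} constructs almost orthogonal generators of an $\End(E)$-module through
Minkowski's second theorem. Working with the relation itself makes them
unnecessary.

Averaging over roots of unity to obtain a Mahler measure is also a known device;
see for instance \cite{ST,GS}. Lemma~\ref{lem:norm} is a crude, one-sided relative
of the quasi-equivalence of heights on a curve, for which see \cite{Hab16}.

\section{Preliminaries}\label{sec:prel}

This section fixes the notation and lists the standard facts that we use; a
general reference is \cite{BG}.

\subsection{Heights of points}
For a place $v$ of a number field $k$ put $n_v=[k_v:\Q_v]/[k:\Q]$. We normalise
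$\abs{\cdot}_v$ to extend the usual or a $p$-adic absolute value of $\Q$, and we
fix an extension of it to $\Qb$. For infinite $v$ we accordingly regard $\Qb$ as a
subfield of $\C$. Let $\norm{\cdot}_v$ be the maximum norm if $v$ is finite and
the euclidean norm if $v$ is infinite. For $Q=(q_0:\dots:q_m)\in\P_m(k)$,
\[
 h_W(Q)=\sum_vn_v\log\max_i\abs{q_i}_v,\qquad
 h_2(Q)=\sum_vn_v\log\norm{(q_0,\dots,q_m)}_v,
\]
so that $0\leq h_W\leq h_2\leq h_W+\frac12\log(m+1)$. On
$\P_1=\Qb\cup\{\infty\}$ we have $h_W(\alpha)=\sum_vn_v\log^+\abs{\alpha}_v$ and
$h_W(\infty)=0$. For every $Q\in E$, including the origin, it follows that
\begin{equation}\label{eq:xy}
 h_W(x(Q))\leq h_2(Q)\leq h_W(x(Q))+h_W(y(Q))+\tfrac12\log3.
\end{equation}
The N\'eron--Tate height is $\hat h(Q)=\lim_n4^{-n}h_2(2^nQ)$. On $E^N$ both $h_2$
and $\hat h$ are the sums of the heights of the $N$ components, and so
$\abs{h_2-\hat h}\leq Nc$ there.

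When $A$ and $B$ are algebraic integers, the explicit constant used in \cite{VV} is
\begin{equation}\label{eq:CE}
 C(E)=\frac{h_W(\Delta)+3h_W(j)}{4}+\frac{h_W(A)+h_W(B)}{2}+4,
\end{equation}
with $\Delta$ the discriminant and $j$ the $j$-invariant. Silverman's estimate
\cite[Theorem 1.1]{Sil}, in the form \cite[Proposition 3.2]{CVV19}, gives
$\abs{h_2-\hat h}\leq C(E)+0.015$ on $E$. Thus $c=C(E)+1$ satisfies \eqref{eq:c}
for each meaning of $C(E)$ allowed in Corollary~\ref{cor:VV}.

\subsection{The height and the degree of a curve}
Let $\Ci\subset\P_m$ be an irreducible curve of degree $d$. We identify a linear
form with its vector of coefficients. The Chow form $F(\xi,\eta)$ of $\Ci$ is the
irreducible polynomial which vanishes exactly when the linear forms $\xi$ and
$\eta$ have a common zero on $\Ci$. It is homogeneous of degree $d$ in each of
$\xi$ and $\eta$.

Let $S$ be the unit sphere of $\C^{m+1}$ with its invariant probability measure,
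and put $\sigma=\sum_{i=1}^m\frac1{2i}$. Then
\begin{equation}\label{eq:sphere}
 \int_S\log\abs{\eta(Q)}\,d\eta=\log\norm{Q}-\sigma
 \qquad(Q\in\C^{m+1}\setminus\{0\}).
\end{equation}
The height of $\Ci$ is defined (\cite{Phi}; see also \cite[\S1.2]{KPS}) by
$h_2(\Ci)=\sum_vn_vm_v(F)$. For finite $v$, $m_v(F)$ is the logarithm of the
largest absolute value of a coefficient of $F$, and for infinite $v$
\[
 m_v(F)=\int_S\int_S\log\abs{F(\xi,\eta)}_v\,d\xi\,d\eta+2d\sigma.
\]

Suppose now that $\Ci\subset E^N$ and that its projections to $E$ have degrees
$d_1,\dots,d_N$. The hyperplane class of the Segre embedding is the sum of those
of the factors, so $d=3\sum d_i$. The affine coordinates $x_i,y_i$ of the $i$-th
factor are functions on $\Ci$ of degrees $2d_i$ and $3d_i$. Hence
\begin{equation}\label{eq:deg}
 \sum_{i=1}^N(\deg x_i+\deg y_i)=\tfrac53d.
\end{equation}

\subsection{Endomorphisms and algebraic subgroups}
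The ring $\End(E)$ is either $\Z$ or a lattice in $\C$ which is stable under
conjugation and has covolume $\frac12f\abs{D_K}^{1/2}=\pi\gamma/4$. The
homomorphisms $E^N\to E$ are the maps $u(Q)=\sum u_iQ_i$ with $u\in\End(E)^N$. We
write $\norm{u}^2=\sum\abs{u_i}^2$, which is an integer. Since $\hat h^{1/2}$
satisfies the triangle inequality and $\hat h(aQ_i)=\abs{a}^2\hat h(Q_i)$ for
$a\in\End(E)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \hat h(u(Q))\leq\norm{u}^2\,\hat h(Q)\qquad(Q\in E^N).
\end{equation}
A non-zero $u$ is non-constant on a transverse curve, since its fibres are
translates of a proper subgroup. The quotient of $E^N$ by a proper algebraic
subgroup is isogenous to a positive power of $E$. Therefore a point $P$ of rank at
most $N-1$ satisfies $b(P)=0$ for some non-zero $b\in\End(E)^N$.

\subsection{Three classical results}
\emph{Jensen's formula} says that the mean of $\log\abs{a_0\prod_j(z-a_j)}$ over
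the circle $\abs{z}=1$ is $\log\abs{a_0}+\sum_j\log^+\abs{a_j}$. \emph{Gauss's
lemma} says that, at a finite place, the largest absolute value of the
coefficients is a multiplicative function of a polynomial. \emph{Minkowski's
theorem} says that a compact convex symmetric subset of $\R^n$ contains a non-zero
point of a lattice as soon as its volume is at least $2^n$ times the covolume.

\section{Bounds for the height of a point and of its image}

\subsection{Hyperplane sections}
The height of the curve enters the proof only through the next lemma.

\begin{lem}\label{lem:hyp}
Let $\Ci\subset\P_m$ be an irreducible curve of degree $d$, and let $\ell$ be a
linear form which does not vanish identically on $\Ci$. Then
\[
 \sum_{Q\in\Ci,\ \ell(Q)=0}h_2(Q)\leq h_2(\Ci)+d\,h_2(\ell).
\]
In particular, taking for $\ell$ a coordinate, $h_2(\Ci)\geq0$.
\end{lem}

\begin{proof}
The form $F(\ell,\eta)$ vanishes exactly when $\eta$ vanishes at one of the
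finitely many points in the sum. Hence $F(\ell,\eta)=\prod_{j=1}^d\eta(Q_j)$,
where the $Q_j$ are coordinate vectors of these points and each point occurs at
least once. It is enough to prove, for every place $v$ of a common field of
definition, that
\begin{equation}\label{eq:local}
 \sum_{j=1}^d\log\norm{Q_j}_v\leq m_v(F)+d\log\norm{\ell}_v.
\end{equation}
For finite $v$ this follows from Gauss's lemma and the ultrametric inequality.

For infinite $v$ we use that every form $G$ of degree $d$ on $\C^{m+1}$ satisfies
\begin{equation}\label{eq:form}
 \log\abs{G(\ell)}\leq\int_S\log\abs{G(\xi)}\,d\xi+d\sigma+d\log\norm{\ell}.
\end{equation}
Indeed, we may assume that $G(\ell)\neq0$ and, by homogeneity and unitary
invariance, that $\ell=(1,0,\dots,0)$. The coefficient of $z^d$ in
$G(z\xi_0,\xi_1,\dots,\xi_m)$ is then $G(\ell)\xi_0^d$. By Jensen's formula, the
mean of $\log\abs{G(z\xi_0,\xi_1,\dots,\xi_m)}$ over $\abs{z}=1$ is at least
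$\log\abs{G(\ell)}+d\log\abs{\xi_0}$. Integrating over $\xi\in S$ and using
\eqref{eq:sphere} proves \eqref{eq:form}. Now take $G=F(\cdot,\eta)$ and integrate
\eqref{eq:form} over $\eta\in S$. By \eqref{eq:sphere} the left-hand side becomes
$\sum_j\log\norm{Q_j}_v-d\sigma$, and we obtain \eqref{eq:local}.
\end{proof}

\subsection{Values at roots of unity}
Here ``almost all'' means ``all but finitely many''. The useful feature of the
following bound is that the degree of $\rho$ does not appear in it.

\begin{lem}\label{lem:roots}
Let $\rho\in\Qb(z)$ be a non-zero rational function with
$h_W(\rho(\zeta))\leq M$ for almost all roots of unity $\zeta$. Then every zero
$\alpha\in\Qb$ of $\rho$ satisfies $h_W(\alpha)\leq M$.
\end{lem}

\begin{proof}
Write $\rho=G_1/G_2$ with $G_1,G_2$ coprime polynomials and $G_1$ monic, and
choose polynomials $U_1,U_2$ with $U_1G_1+U_2G_2=1$. Let $k$ be a number field
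containing all their coefficients and the roots of $G_1$, among which is $\alpha$.
Put $\lambda_v(z)=\log\max\{\abs{G_1(z)}_v,\abs{G_2(z)}_v\}$. Let $p$ be a large
prime and let $\zeta$ run over the primitive $p$-th roots of unity. These form a
set stable under conjugation over $k$, so
\begin{equation}\label{eq:average}
 M\geq\frac1{p-1}\sum_\zeta h_W(\rho(\zeta))
  =\sum_vn_v\,\frac1{p-1}\sum_\zeta\lambda_v(\zeta),
\end{equation}
where $v$ runs over the places of $k$.

We claim that, for large $p$, we have $\lambda_v(\zeta)\geq\log^+\abs{\alpha}_v$
at all finite places. At almost all of them $\alpha$ and the coefficients of
$U_1,U_2$ are integral, and then $U_1G_1+U_2G_2=1$ gives
$\lambda_v(\zeta)\geq0=\log^+\abs{\alpha}_v$. Take $p$ larger than the cardinality
of the residue field of $k$ at each remaining finite place $v$. The reduction of
$\zeta$ has order $p$, so it is not in that residue field. Hence
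$\abs{\zeta-a}_v=\max\{1,\abs{a}_v\}$ for every $a\in k$. Multiplying over the
roots $a$ of $G_1$ gives $\abs{G_1(\zeta)}_v\geq\max\{1,\abs{\alpha}_v\}$, as
claimed.

At an infinite place $\lambda_v$ is continuous on the unit circle, because $G_1$
and $G_2$ have no common zero. As $p\to\infty$, its average over the $\zeta$ tends
to its mean over the circle. This is at least the mean of $\log\abs{G_1}_v$, which
is at least $\log^+\abs{\alpha}_v$ by Jensen's formula. Letting $p\to\infty$ in
\eqref{eq:average} we get $M\geq\sum_vn_v\log^+\abs{\alpha}_v=h_W(\alpha)$.
\end{proof}

Taking a norm carries this over to any curve. Points in a fibre are counted with
multiplicity.

\begin{lem}\label{lem:norm}
Let $t$ and $g$ be non-constant rational functions on an irreducible smooth
projective curve $\X$. Suppose that $\sum_{t(Q)=\zeta}h_W(g(Q))\leq M$ for almost
all roots of unity $\zeta$. Then, for every $P\in\X$,
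\[
 h_W(t(P))\leq M+(\deg t)\bigl(h_W(g(P))+\log2\bigr).
\]
\end{lem}

\begin{proof}
Put $\alpha=t(P)$ and $\beta=g(P)$. We may assume $\alpha\neq\infty$. Choose a
root of unity $\omega$ which is not a value of $g$ on the fibre $t^{-1}(\alpha)$.
Set $\psi=(g-\beta)/(g-\omega)$, or $\psi=1/(g-\omega)$ if $\beta=\infty$. This
function is non-constant, vanishes at $P$ and has no pole on $t^{-1}(\alpha)$. The
triangle inequality at each place gives
\[
 h_W(\psi(Q))\leq h_W(g(Q))+h_W(\beta)+\log2\qquad(Q\in\X).
\]
Let $\rho\neq0$ be the norm of $\psi$ from $\Qb(\X)$ to $\Qb(t)$. Then
$\rho(z)=\prod_{t(Q)=z}\psi(Q)$ whenever $\psi$ has no pole on $t^{-1}(z)$. In
particular $\rho(\alpha)=0$. As the height of a product is at most the sum of the
heights,
\[
 h_W(\rho(\zeta))\leq M+(\deg t)\bigl(h_W(\beta)+\log2\bigr)
\]
for almost all roots of unity $\zeta$. We conclude by Lemma~\ref{lem:roots}.
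\end{proof}

\subsection{A bound for the height of a point in terms of its image}
We now apply these lemmas to the coordinate functions of a transverse curve. No
assumption on the rank of the point is needed yet.

\begin{propo}\label{prop:key}
Let $\Ci\subset E^N$ be a transverse curve of degree $d$ and let
$u\in\End(E)^N$ be non-zero. Then every $P\in\Ci$ satisfies
\[
 h_2(P)+Nc\leq2d\,\hat h(u(P))+2N\norm{u}^2\bigl(h_2(\Ci)+(2c+1)d\bigr).
\]
\end{propo}

\begin{proof}
Let $\X$ be the normalisation of $\Ci$. We lift $P$ to $\X$, and we denote a point
of $\X$ and its image in $\Ci$ by the same letter. Put $U=\norm{u}^2\geq1$ and
$g=x\circ u$, and let $t$ be one of the $2N$ functions $x_i,y_i$. By
transversality, $g$ and $t$ are non-constant on $\X$. By \eqref{eq:xy},
\eqref{eq:c} and \eqref{eq:CS}, every $Q\in\X$ satisfies
\begin{equation}\label{eq:g}
 h_W(g(Q))\leq\hat h(u(Q))+c\leq Uh_2(Q)+(NU+1)c.
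\end{equation}

Let $(X_j:Y_j:Z_j)$ be the coordinates of the $j$-th factor. For almost all roots
of unity $\zeta$, the fibre $t^{-1}(\zeta)$ gives $\deg t$ distinct points of
$\Ci$. They are zeros of
\[
 \ell=(X_i-\zeta Z_i)\prod_{j\neq i}Z_j\qquad\text{or}\qquad
 \ell=(Y_i-\zeta Z_i)\prod_{j\neq i}Z_j,
\]
according as $t=x_i$ or $t=y_i$. This is a linear form in the Segre coordinates
whose non-zero coefficients are $1$ and $-\zeta$, so $h_2(\ell)=\frac12\log2$. It
does not vanish identically on $\Ci$, because $\Ci$ is irreducible and projects
onto each factor $E$. Lemma~\ref{lem:hyp} and \eqref{eq:g} now give
\[
 \sum_{t(Q)=\zeta}h_W(g(Q))\leq
 U\bigl(h_2(\Ci)+\tfrac d2\log2\bigr)+(\deg t)(NU+1)c.
\]
By Lemma~\ref{lem:norm} and the first inequality in \eqref{eq:g},
\[
 h_W(t(P))\leq U\bigl(h_2(\Ci)+\tfrac d2\log2\bigr)
   +(\deg t)\bigl(\hat h(u(P))+(NU+2)c+\log2\bigr).
\]
Summing over the $2N$ choices of $t$ and using \eqref{eq:xy} and \eqref{eq:deg},
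we find
\begin{align*}
 h_2(P)+Nc\leq{}&\tfrac53d\,\hat h(u(P))+2NUh_2(\Ci)
   +\bigl(\tfrac53d(NU+2)+N\bigr)c\\
  &+\bigl(NU+\tfrac53\bigr)d\log2+\tfrac N2\log3.
\end{align*}
Since $NU\geq N\geq2$ and $d\geq3$, the coefficient of $c$ is at most
$\frac{11}3NUd\leq4NUd$, and the second line is at most
$(2\log2+\frac16\log3)NUd\leq2NUd$.
\end{proof}

\subsection{Geometry of numbers}
It remains to choose $u$. This is where the rank of the point is used.

\begin{lem}\label{lem:mink}
Let $P\in E^N$ have rank at most $N-1$ and let $T\geq1$. There is a non-zero
$u\in\End(E)^N$ such that
\[
 \norm{u}^2\leq\gamma^N(NT)^{N-1}\qquad\text{and}\qquad
 \hat h(u(P))\leq\hat h(P)/T.
\]
\end{lem}

\begin{proof}
Take a non-zero $b\in\End(E)^N$ with $b(P)=0$. We view $\End(E)^N$ as a lattice in
$\R^N$, or in $\C^N$ in the CM case. Choose orthonormal coordinates
$z_1,\dots,z_N$ on this space whose first axis is the line through $b$, and
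consider the convex body
\[
 \abs{z_1}^2\leq\gamma^N\bigl((N-1)T\bigr)^{N-1},\qquad
 \abs{z_j}^2\leq\frac1{(N-1)T}\quad(2\leq j\leq N).
\]
The product of the $N$ right-hand sides is $\gamma^N$. So the volume is $2^N$ in
the real case and $(\pi\gamma)^N=2^{2N}(\pi\gamma/4)^N$ in the complex case. By
Minkowski's theorem the body contains a non-zero $u\in\End(E)^N$, and
\[
 \norm{u}^2\leq\gamma^N\bigl((N-1)T\bigr)^{N-1}+1\leq\gamma^N(NT)^{N-1}.
\]
The vector $w=\norm{b}^2u-\bigl(\sum_iu_i\overline{b_i}\bigr)b$ lies in
$\End(E)^N$. It is $\norm{b}^2$ times the component of $u$ orthogonal to $b$, so
$\norm{w}^2\leq\norm{b}^4/T$. As $b(P)=0$, we have $w(P)=\norm{b}^2u(P)$, and
\eqref{eq:CS} gives
\[
 \norm{b}^4\,\hat h(u(P))=\hat h(w(P))\leq\norm{b}^4\,\hat h(P)/T.\qedhere
\]
\end{proof}

\section{The proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=\deg\Ci$ and $H=h_2(P)+Nc$, so that $\max\{\hat h(P),h_2(P)\}\leq H$. Let
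$u$ be given by Lemma~\ref{lem:mink} with $T=4d$. Proposition~\ref{prop:key} yields
\[
 H\leq\tfrac12H+2N\gamma^N(4Nd)^{N-1}\bigl(h_2(\Ci)+(2c+1)d\bigr),
\]
that is, $H\leq(4\gamma N)^Nd^{N-1}\bigl(h_2(\Ci)+(2c+1)d\bigr)$.
\end{proof}

To recover the statements of \cite{VV} we only have to compare constants.

\begin{proof}[Proof of Corollary \ref{cor:VV}]
Apply Theorem~\ref{thm:main} with $c=C(E)+1$. Then
\[
 2c+1=2C(E)+3\leq N^2C(E)+3^N\log2.
\]
As $h_2(\Ci)\geq0$, it suffices to check that $D_1-1\geq(4\gamma N)^N$ in the CM
case and that $D_4\geq(4N)^N$. From $3^{N-1}N!\geq4^{N-1}$ and $(2N-2)!^2\geq4$ we
see that the large brackets in $D_1$ and $D_4$ are both at least $16N$. Both
inequalities now follow from $N(16N)^{N-1}\geq(4N)^N$ and, in the CM case,
$\gamma^N\leq f^N\abs{D_K}^{N/2}\leq f^N\abs{D_K}^{N^2-\frac32N+1}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorems 4.2 and 5.3 of \cite{VV} bound $h_2(P)$ by
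\[
 \Gamma\,(\deg\Ci)^{N-1}\bigl(h_2(\Ci)+(N^2C(E)+C_0)\deg\Ci\bigr)
\]
plus non-negative terms. Here $C_0\geq(3^N-1-\frac N2)\log2>3$, and
\begin{align*}
 \Gamma&=\gamma^NN!
  \left(\frac{N^2(N-1)^23^NN!(2N-2)!^2\abs{D_K}^{N-1}}{4^{N-2}}\right)^{N-1}
  &&\text{if $E$ has CM,}\\
 \Gamma&=4^NN!\left(\frac{N^2(N-1)^23^NN!(N-1)!^4}{4^{N-2}}\right)^{N-1}
  &&\text{otherwise.}
\end{align*}
Both brackets are at least $12N^2\geq16N$, so $\Gamma\geq(4\gamma N)^N$ as before.
These two theorems are therefore consequences of Theorem~\ref{thm:main} as well.
\end{remark}

\end{document}
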